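\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Gentle water waves over a weak vortex]{Singularity or near self-intersection for gentle 2D gravity water waves over a weak smooth vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional gravity water waves of infinite depth with smooth, compactly supported vorticity. For every $\epsilon>0$ and $M\ge1$ we give smooth data of size $\epsilon$ in the scale-invariant norm $C^1\times C^{1/2}$, with vorticity as small as we please in every Sobolev norm, for which the following happens in finite time. Either the solution ceases to be regular, or two points of the surface come $M$ times closer to each other than the diameter of the arc joining them. The proof does not approximate the waves. A vortex compresses a piece of the surface, and a virial identity shows that the energy of the waves grows too slowly to carry their momentum unless the geometry degenerates.
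\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An ideal fluid occupying a planar region $\Omega(t)$ below a free surface $\Sigma(t)$ obeys
\begin{equation}\label{euler}
\begin{cases}
u_t+u\cdot\nabla u+\nabla p=-g e_2,\qquad \dv u=0 &\text{in }\Omega(t),\\
p=0,\qquad (1,u)\text{ is tangent to }(t,\Sigma(t))&\text{on }\Sigma(t).
\end{cases}
\end{equation}
In this introduction $g=1$. Under the Taylor sign condition the problem is locally well posed; see for instance \cite{Wu97,Lin,CS07,ZZ}.

Without vorticity, small localized data give almost global solutions by Wu \cite{Wu09}, and global ones by Ionescu--Pusateri \cite{IP}, Alazard--Delort \cite{AD} and Ifrim--Tataru \cite{IT}. At the other extreme, a steep graph can turn over \cite{CCFGL}, and the surface can collide with itself in a splash \cite{CCFGG,CS14}. These large solutions start close to the event that they exhibit.

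With vorticity, extended lifespans were obtained by Ifrim--Tataru \cite{ITv} for constant vorticity, by Su \cite{Su} for a pair of point vortices, and by Ginsberg--Pusateri \cite{GP} in three dimensions. Su, Su and Wang \cite{SSW} recently proved global regularity for small waves above two point vortices that move away from the surface, and they point out that the problem is open for general vorticity. In the direction of instability, Hu--Luo--Yao \cite{HLY} and Tu \cite{Tu} proved double exponential growth of $\nabla\omega$ in the presence of surface tension. Langella, Maspero, Murgante and Terracina \cite{LMMT} proved growth of Sobolev norms for periodic waves with constant vorticity, and asked whether such a cascade can end in wave breaking.

\subsection{Vorticity that stays near the surface}
In \cite{SSW} the vortices leave, so they deform the surface only by a small total amount. A vortex that stays, however weak, has time to compress a piece of the surface by a large factor. Linear theory predicts that short waves on that piece steepen \cite{LHS,BG}, and waves are indeed seen to break on converging currents \cite{Per}. But linear theory says nothing once the waves are steep. We ask whether the full equations can avoid breaking by some nonlinear mechanism. We show that no such mechanism exists within any class of surfaces of bounded geometry.

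\subsection{Main theorem}
For a surface parametrized by $z(\alpha)$, $\alpha\in\R$, set
\[
\mathcal Q(\Sigma)=\sup_{\alpha<\beta}\frac{\operatorname{diam} z([\alpha,\beta])}{|z(\alpha)-z(\beta)|}.
\]
This scale-invariant quantity tends to infinity at a splash. It is large exactly when two parts of the surface nearly touch, across the air or across the water, relative to the size of the arc between them. It is bounded by the arc-chord constant, and by $(1+\norm{\eta'}_\infty^2)^{1/2}$ if $\Sigma$ is the graph of $\eta$.

\subsubsection{Initial data}
Let $\omega_*\in C_c^\infty(\{y<0\})$. Let $u_*$ be the Biot--Savart velocity of its odd extension in $y$. Let $\Pi_*(x)$ be the value at $y=0$ of the Euler pressure of $u_*$, normalized to vanish at infinity. Let $B\in C_c^\infty(\R;[0,1])$. For a small wavelength $\ell$ we take $\Omega(0)=\{y<\eta_0(x)\}$ and
\begin{equation}\label{data}
\begin{gathered}
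\eta_0=\ell\,\Pi_*(x)+\epsilon\ell B(x)\cos\frac x\ell,\qquad u_0=\sqrt\ell\,(u_*+\nabla\phi_0),\\
\phi_0=-\epsilon\ell\operatorname{Im}\big(F_\ell(z)e^{-iz/\ell}\big).
\end{gathered}
\end{equation}
Here $z=x+iy$, and $F_\ell$ is the entire function obtained from $F=Be^{-\Pi_*}$ by the cutoff $\widehat{F_\ell}(\xi)=\theta(\sqrt\ell\,\xi)\widehat F(\xi)$, with $\theta$ as in Section \ref{notation}. Thus \eqref{data} is a travelling ripple of slope $\epsilon$ above the vortex $\omega_0=\sqrt\ell\,\omega_*$. The term $\ell\Pi_*$ is the hydrostatic response of the surface to the vortex. The data belong to every Sobolev space. Regular solutions are defined in Definition \ref{regular}.

\begin{thm}[Main theorem]\label{main}
Let $0<\epsilon\le1$ and $M\ge1$. There exist $\omega_*$, $B$ and $T,\ell_0>0$ with the following property. For $0<\ell<\ell_0$, the system \eqref{euler} with $g=1$ and data \eqref{data} has no regular solution on $[0,T\ell^{-1/2}]$ such that
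\[
\mathcal Q(\Sigma(t))\le M\qquad\text{for all }0\le t\le T\ell^{-1/2}.
\]
As $\ell\to0$, the vorticity and the square root of the energy are $O(\sqrt\ell)$, the former in every Sobolev norm. Moreover, with absolute constants $C$ and $C_j$,
\begin{align}
\limsup_{\ell\to0}\big(\norm{\eta_0}_{C^1\cap H^1}+\norm{u_0}_{C^{1/2}\cap H^1}\big)&\le C\epsilon,\label{small1}\\
\limsup_{\ell\to0}\big(\ell^{j-1}\norm{\partial_x^j\eta_0}_\infty+\ell^{j-1/2}\norm{\nabla^ju_0}_\infty\big)&\le C_j\epsilon,\qquad j\ge1.\label{small2}
\end{align}
\end{thm}

By \eqref{small2}, in units where gravity and wavelength equal one, all derivatives of the surface and of the velocity are $O(\epsilon)$. Letting $\epsilon\to0$ and $M\to\infty$ gives the following statement.

\begin{cor}
There is a sequence of smooth data that tends to the state of rest in $(C^1\cap H^1)\times(C^{1/2}\cap H^1)$, with compactly supported vorticity tending to zero in every $H^s$, such that the $n$-th solution either ceases to be regular in finite time or reaches $\mathcal Q>n$. In particular, no bound on the slope or on the arc-chord constant holds for all small data in these norms.
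\end{cor}

\begin{rem}
The shape of the ripple plays no role. Only its energy and its momentum enter the proof (Theorem \ref{estimate}), so the conclusion survives perturbations of the waves that are small in the energy norm.
\end{rem}

\begin{rem}
The data satisfy the Taylor sign condition. Indeed, let $h>0$ be the harmonic function in $\Omega(0)$ that vanishes on $\Sigma(0)$ and has $h+y$ bounded. Since $-\Delta p\ge-\omega_0^2/2$, the maximum principle gives $p\ge(1-O(\ell))h$. Neither this fact nor local well-posedness is used below.
\end{rem}

\begin{rem}[What is not proved]
The theorem falls short of small-data blow-up in two ways. First, it is an alternative, and the data depend on $M$. We do not exclude smooth solutions that form extremely thin jets or slots without an actual collision. Second, the ripple is small in scale-invariant norms, but not in $H^s$ for $s>1$. The theorem therefore does not address the high-order weighted norms of \cite{SSW}.
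\end{rem}

\subsection{Difficulties and main new ideas}\

\smallskip\noindent\emph{1. The solution cannot be followed.}
The number of wave periods tends to infinity while the slope stays of order at least $\epsilon$. Wave trains are unstable on such time scales \cite{BF}, so we do not look for an approximate solution. We use only integral identities, whose errors are controlled by the energy and by $M$.

\smallskip\noindent\emph{2. A critical growth rate.}
Suppose the current compresses a patch of waves to length $L=e^{-\tau}L_0$. The wave momentum $P$ is then multiplied by $e^\tau$, as in the theory of wave--current interaction \cite{LHS,BG}. Bounded geometry imposes $|P|\le C_ME^{3/4}L^{1/4}$, where $E$ is the wave energy. So $E$ must grow at least like $e^{5\tau/3}$.

The direct energy estimate allows growth like $e^{2\tau}$. The virial identity of Benjamin--Olver \cite{BO} and Alazard--Zuily \cite{AZ} lowers the exponent to exactly $5/3$, with equality only if the vertical velocity vanishes. An inequality going back to Friedrichs \cite{Fr} bounds the horizontal velocity by the vertical one, with a constant depending on $M$. This gives an exponent strictly below $5/3$, and a contradiction. The comparison of these exponents is the main point of the paper.

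\smallskip\noindent\emph{3. The energy cannot be localized.}
The energy flux is cubic, so we cannot exclude that energy travels to wherever the strain is largest. We therefore use a vortex whose surface strain is almost maximal at the point being compressed. It is spread over many scales, as in Kiselev--\v Sver\'ak \cite{KS} and Elgindi--Jeong \cite{EJ}.

\subsection{Overall strategy of the proof}
We rescale time so that the vortex has size one and gravity is $g=1/\ell\to\infty$. We subtract from $u$ the half-plane Biot--Savart field of the true vorticity, which leaves an exact potential flow. We assume $\mathcal Q\le M$ and a bound on the wave energy. The surface then lies in a thin layer, and the vorticity follows the Euler equations in the half-plane. One flux identity yields both the virial identity and the momentum law. The former closes the bound on the energy, and the latter gives the contradiction.

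\subsection{Outline of the paper}
Section 2 contains the geometric facts and the formulation. Section 3 states the main estimate and the bootstrap assumptions, and deduces Theorem \ref{main}. Section 4 collects consequences of these assumptions. Sections 5 and 6 treat the energy and the momentum. The vortex is constructed in the appendix.

\subsection{Notations}\label{notation}
We write $a^\perp=(-a_2,a_1)$ and $\omega=\partial_xu_2-\partial_yu_1$. The outer normal is $n$, and integrals over curves are taken with respect to arc length. We fix $\theta\in C_c^\infty((-2,2);[0,1])$, even and equal to $1$ on $[-1,1]$. We set $Q_R=(-R,R)^2$. Constants $C_M$ depend only on $M$.

\section{Preliminaries and formulation}

\subsection{Regular solutions and geometry}
\begin{defn}\label{regular}
A solution of \eqref{euler} on $[0,T]$ is \emph{regular} if the following hold.
\begin{enumerate}
\item $\Sigma(t)$ has a smooth Lagrangian parametrization $z(\alpha,t)$, injective in $\alpha$, with $z_\alpha\ne0$ and $z-\alpha\in C^1([0,T];H^2(\R))$. The domain $\Omega(t)$ is the side of $\Sigma(t)$ that contains a lower half-plane.
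\item $u$ and $p$ are smooth up to the boundary, and $\norm{u}_{H^2(\Omega(t))}+\norm{u_t}_{L^2(\Omega(t))}$ is bounded.
\end{enumerate}
\end{defn}

No quantitative bound is part of this definition. We use two classical facts about a curve through infinity with $\mathcal Q(\Sigma)\le M$.

\begin{itemize}
\item[(G1)] There is a $C_M$-bi-Lipschitz involution of the plane that fixes each point of $\Sigma$ and exchanges its two sides (Ahlfors \cite[Chapter IV]{Ahl}).
\item[(G2)] $\Omega$ is a uniform domain (Martio--Sarvas \cite{MS}; see \cite{GH}). That is, any two of its points are joined by a rectifiable arc $\gamma:[0,l]\to\Omega$, parametrized by arc length, with $\min(s,l-s)\le C_M\,d(\gamma(s))$. Here $d=\operatorname{dist}(\cdot,\Sigma)$.
\end{itemize}

\begin{lemma}\label{geom}
Let $\mathcal Q(\Sigma)\le M$. Let $\phi$ be harmonic in $\Omega$ and smooth up to $\Sigma$, with $v=\nabla\phi\in L^2(\Omega)$.
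\begin{enumerate}
\item[(a)] For $z\in\Sigma$ and $r>0$, both $B(z,r)\cap\Omega$ and $B(z,r)\setminus\Omega$ have area at least $r^2/C_M$.
\item[(b)] $\phi$ has a locally Lipschitz extension $\tilde\phi$ to $\R^2$ with $\norm{\nabla\tilde\phi}_{L^2(\R^2)}\le C_M\norm{v}_{L^2(\Omega)}$.
\item[(c)] There is $\nu=\nu(M)>0$ such that $\int_\Omega v_2^2\ge\nu\int_\Omega|v|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from (G1) by reflection. Part (c) is Friedrichs' inequality, and we include a proof. The function $f=v_1-iv_2$ is holomorphic, so
\[
|f(\zeta)|\le \frac{C\norm{f}_{L^2}}{d(\zeta)},\qquad |f'(\zeta)|=|\nabla v_2(\zeta)|\le \frac{C}{d(\zeta)^3}\int_{B(\zeta,d(\zeta)/4)}|v_2|.
\]
Join $z\in\Omega$ to $-ik$ by an arc as in (G2), and integrate $f'$ along its first half. The value of $f$ at the midpoint tends to zero as $k\to\infty$. If $s\le l/2$ and $|w-\gamma(s)|<d(\gamma(s))/4$, then $d(w)$ and $d(\gamma(s))$ are comparable, and $s+|w-z|\le C_Md(w)$. Fubini's theorem gives
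\[
|f(z)|\le C_M\int_{\{w\in\Omega:\ |w-z|\le C_Md(w)\}}\frac{|v_2(w)|}{d(w)^2}\,dw.
\]
Multiply by $|f(z)|$ and integrate first in $z$. We obtain $\norm f_{L^2}^2\le C_M\int_\Omega|v_2|f^{\max}$, where $f^{\max}$ is the Hardy--Littlewood maximal function of $f1_\Omega$. Hence $\norm f_{L^2}\le C_M\norm{v_2}_{L^2}$.
\end{proof}

We fix the exponent
\begin{equation}\label{kappa}
\kappa=1+\frac{2}{3+2\nu(M)}<\frac53 .
\end{equation}

\subsection{Rescaling and the reference flow}
Replacing $u(t)$ by $\ell^{-1/2}u(\ell^{-1/2}t)$ turns a solution with gravity $1$ into one with gravity $g=1/\ell$. The time interval in Theorem \ref{main} becomes $[0,T]$, and the initial velocity becomes $u_*+\nabla\phi_0$. From now on $g$ is large.

A \emph{reference flow} is a smooth solution $(\omega^*,u^*)$ on $[0,T]$ of the Euler equations in $\{y<0\}$, whose vorticity is compactly supported in the open half-plane and whose velocity is given by the Biot--Savart law. We extend it to $\R^2$ by reflection and denote its pressure by $\Pi^*$. Its surface current and maximal surface strain are
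\[
U(x,t)=u_1^*(x,0,t),\qquad \Gamma(t)=\norm{\partial_xU(\cdot,t)}_\infty .
\]
The function $\Gamma$ is Lipschitz. Fix a compact set $\mathcal K\subset\{y<0\}$ whose interior contains $\supp\omega^*(t)$ for all $t\le T$. Let $S$ be the strip $|y|\le\frac12\operatorname{dist}(\mathcal K,\{y=0\})$.

\subsection{The basic unknowns}
Consider a regular solution with $\supp\omega\subset\mathcal K$. Let $\omega^e$ be the odd extension of $\omega$ in $y$, and put
\[
\bar u=\nabla^\perp\Delta^{-1}\omega^e,\qquad v=u-\bar u,\qquad
\beta_0=\Delta^{-1}\dv(\omega^e\bar u^\perp),\qquad \Pi=-\beta_0-\tfrac12|\bar u|^2 .
\]
Here $\Delta^{-1}$ is the Newtonian potential. The functions $\bar u_1$ and $\Pi$ are even in $y$, and $\bar u_2$ is odd. For $\omega=\omega^*$ these formulas give $u^*$ and $\Pi^*$. We measure height from the level $\bar\eta$, defined by
\[
\Pi_0(x,t)=\Pi(x,0,t),\qquad \bar\eta=\Pi_0/g,\qquad Y=y-\bar\eta,
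\]
and we set
\[
\rho=1_\Omega-1_{\{Y<0\}},\qquad \rho_0=1_\Omega-1_{\{y<0\}} .
\]
Note that $\rho Y=|\rho||Y|$. The normalized wave energies are
\begin{equation}\label{energies}
K_i=\frac g2\int_\Omega v_i^2,\qquad K=K_1+K_2,\qquad V=g^2\int\rho Y,\qquad E=K+V.
\end{equation}
We also need $N(x,t)=g\int\rho\,dy$ and $A(x,t)=g\int|\rho|\,dy$. The integral of $|Y|$ over a subset of length $a$ of a vertical line is at least $a^2/4$. Therefore
\begin{equation}\label{area}
\norm N_{L^2(\R)}\le\norm A_{L^2(\R)}\le2\sqrt V.
\end{equation}

Suppose now that $\Sigma\subset S$. Then $v=\nabla\phi$ with $\phi$ harmonic in $\Omega$. Let $v^e$ be the extension of $v|_{\mathcal K}$ by reflection, with the parities of $\bar u$, and let $\beta_1=\Delta^{-1}\dv(\omega^e(v^e)^\perp)$. The transport equation for $\omega$ gives
\begin{equation}\label{ubar}
\bar u_t=-\omega^e(\bar u+v^e)^\perp+\nabla(\beta_0+\beta_1).
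\end{equation}
Subtract this from $u_t+\omega u^\perp+\nabla(p+\frac12|u|^2+gy)=0$. We find
\[
\phi_t+\beta_0+\beta_1+p+\tfrac12|u|^2+gy=c(t)\qquad\text{in }\Omega,
\]
where $c$ depends on the additive normalization of $\phi$. On $\Sigma$ this reads
\begin{equation}\label{bernoulli}
\phi_t+\bar u\cdot v+\tfrac12|v|^2+gY+q=c,\qquad q=\beta_1-\Pi+\Pi_0 .
\end{equation}

\subsection{A flux identity}
The tensor $\T=v\otimes v-\frac12|v|^2\,\mathrm{Id}$ is traceless and divergence free in $\Omega$, and $|\T_{ij}|\le\frac12|v|^2$. So for every bounded Lipschitz field $W$,
\begin{equation}\label{stress}
\int_\Sigma\T W\cdot n=\int_\Omega\T:\nabla W .
\end{equation}
For a field $Z$ on $S$ with compact support in $x$, the divergence theorem gives
\begin{equation}\label{div}
\int_\Sigma Z\cdot n=\int\rho\dv Z+\int_{\{Y=0\}}Z\cdot n=\int\rho_0\dv Z+\int_\R Z_2(x,0)\,dx .
\end{equation}
We have no bound on the length of $\Sigma$, so surface integrals will always be converted into volume integrals before they are estimated.

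For a smooth field $W(z,t)$ on $S$ with compact support in $x$, define
\[
I[W]=\int_\Sigma\phi\,W\cdot n,\qquad \mathcal LW=W_t+\bar u\cdot\nabla W-W\cdot\nabla\bar u .
\]
Since $\dv\bar u=0$, we have $\dv\mathcal LW=(\partial_t+\bar u\cdot\nabla)\dv W$.

\begin{lemma}\label{flux}
If $\Sigma\subset S$, then
\begin{equation}\label{identity}
\frac{d}{dt}I[W]=I[\mathcal LW]+\int_\Sigma\big(\T W+\phi\,v\dv W+(c-gY-q)W\big)\cdot n .
\end{equation}
\end{lemma}

\begin{proof}
Extend $W$ with compact support and let $Z=\phi W$. Then $I[W]=\int_\Omega\dv Z$, so $\frac d{dt}I[W]=\int_\Sigma(Z_t+u\dv Z)\cdot n$. The field $\bar u\dv Z+Z\cdot\nabla\bar u-\bar u\cdot\nabla Z$ is divergence free with compact support, so it has no flux through $\Sigma$. Thus $\bar u\dv Z$ may be replaced by
\[
(\bar u\cdot v)W+\phi(\bar u\cdot\nabla W-W\cdot\nabla\bar u).
\]
Also $v\dv Z=v(v\cdot W)+\phi\,v\dv W$. Substituting \eqref{bernoulli} for $\phi_t$ gives \eqref{identity}.
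\end{proof}

Finally we define the momentum. Given $\chi_0\in C_c^\infty(\R)$, let $\chi$ solve
\begin{equation}\label{chi}
\chi_t+U\chi_x=U_x\chi,\qquad \chi(\cdot,0)=\chi_0 .
\end{equation}
Thus $\chi(X(\alpha,t),t)=\chi_0(\alpha)X_\alpha(\alpha,t)$, where $X$ is the flow of $U$. Set
\[
W_\chi=(\chi,-y\chi_x),\qquad P(t)=g\,I[W_\chi].
\]
The field $W_\chi$ has no flux through $\Sigma$, so $P$ does not depend on the normalization of $\phi$.

\section{Bootstrap assumptions}

Theorem \ref{main} will follow from the next estimate, which holds for every reference flow.

\begin{thm}\label{estimate}
Fix $M$, a reference flow on $[0,T]$, and $\chi_0$. Suppose that along a sequence $g\to\infty$ there are regular solutions on $[0,T]$ with $\omega(0)=\omega^*(0)$ and $\mathcal Q(\Sigma(t))\le M$. Suppose that $\limsup E(0)\le E_0$ and $\liminf|P(0)|\ge P_0$. Then, with $G(t)=\exp\big(\kappa\int_0^t\Gamma\big)$,
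\begin{equation}\label{key}
P_0\le C_M\norm{\chi(T)}_{L^4}\big(E_0G(T)\big)^{3/4}+2E_0\int_0^T\norm{\chi_x(t)}_\infty G(t)\,dt .
\end{equation}
\end{thm}

\subsection{Bootstrap assumptions}
Let $[0,T_g]\subset[0,T]$ be the largest interval on which
\begin{itemize}
\item[(B1)] $\supp\omega(t)\subset\mathcal K$,
\item[(B2)] $E(t)\le1+E_0G(T)$.
\end{itemize}
For large $g$ we have $T_g>0$. In Sections 4--6 all statements are uniform on $[0,T_g]$, and $o(1)$ refers to $g\to\infty$ with all test functions fixed. Constants there may depend on $M$, $E_0$, the reference flow and the test functions, but never on $g$.

\subsection{Bootstrap improvement}
Under (B1)--(B2) we shall prove that $\supp\omega(t)$ lies within distance $O(g^{-1/2})$ of $\supp\omega^*(t)$ (Lemma \ref{vort}), and that
\begin{align}
E(t)&\le(E_0+o(1))G(t),\label{E}\\
|P(t)-P(0)|&\le2\int_0^t\norm{\chi_x}_\infty E\,ds+o(1),\label{P1}\\
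|P(t)|&\le C_M\norm{\chi(t)}_{L^4}E(t)^{3/4}+o(1).\label{P2}
\end{align}

\subsection{The closure of bootstrap assumptions}
\begin{proof}[Proof of Theorem \ref{estimate}]
For large $g$, Lemma \ref{vort} and \eqref{E} improve (B1) and (B2) strictly. By continuity $T_g=T$. Combining \eqref{E}--\eqref{P2} at $t=T$ and letting $g\to\infty$ gives \eqref{key}.
\end{proof}

\begin{lemma}\label{initial}
Suppose $\supp B\subset[-1,1]$ and take $\chi_0=B$. The data \eqref{data} satisfy the size bounds of Theorem \ref{main}. After rescaling to $g=1/\ell$,
\[
\limsup_{\ell\to0}E(0)\le3\epsilon^2\int B^2,\qquad \liminf_{\ell\to0}P(0)\ge\frac{\epsilon^2}6\int B^3 .
\]
\end{lemma}

\begin{proof}
At $t=0$ we have $\bar u=u_*$, $\bar\eta=\ell\Pi_*$ and $v=\nabla\phi_0$. Since $F\in C_c^\infty$, the functions $F_\ell$ tend to $F$ in the Schwartz class on $\R$, and
\[
|F_\ell^{(j)}(x+iy)|\le C_{j,F}\langle x\rangle^{-2}e^{3|y|/\sqrt\ell}.
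\]
Put $s=y/\ell$. On $\Omega(0)$, where $s$ is bounded above, these facts give
\[
(i\ell\partial_z)^j(v_1-iv_2)=\epsilon B(x)e^{s-\Pi_*(x)}e^{-ix/\ell}+o(1)\langle x\rangle^{-2}e^{s/2},\qquad j\ge0 .
\]
Moreover $s-\Pi_*\le\epsilon\le1$ there. The size bounds follow, the one in $C^{1/2}$ by interpolation between $j=0$ and $j=1$. We also get
\[
K(0)\le\frac{e^2}4\epsilon^2\int B^2+o(1),\qquad V(0)\le\frac12\epsilon^2\int B^2 .
\]
Finally $P(0)=-g\int\phi_0(x,\eta_0)\,\partial_x(B\eta_0)\,dx$, and therefore
\[
P(0)=\epsilon^2\int B^3e^{\epsilon B\cos(x/\ell)}\sin^2\frac x\ell\,dx+o(1)\ge\frac{\epsilon^2}{2e}\int B^3+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau>0$, to be chosen below. Proposition \ref{vortex} provides a reference flow with
\begin{equation}\label{good}
X_\alpha(0,T)=e^{-\tau},\qquad \int_0^T\Gamma\le\tau+1 .
\end{equation}
Choose $0<L\le\frac12$ so that $X_\alpha(\alpha,T)\le2e^{-\tau}$ for $|\alpha|\le2L$. Let $B=\chi_0=\theta(\cdot/L)$. Then
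\[
\norm{\chi(T)}_{L^4}^4=\int\chi_0^4X_\alpha^5\,d\alpha\le4L(2e^{-\tau})^5 .
\]
By Lemma \ref{initial} we may take $E_0=12\epsilon^2L$ and $P_0=\epsilon^2L/3$, whatever the vortex is. The first term on the right of \eqref{key} is thus at most
\[
C_M\,\epsilon^{-1/2}e^{-\frac34(\frac53-\kappa)\tau}P_0 .
\]
Since $\kappa<5/3$, we can fix $\tau=\tau(\epsilon,M)$ so that this is at most $P_0/4$.

Now replace $u^*(t)$ by $\lambda u^*(\lambda t)$ and $T$ by $T/\lambda$. This is again a reference flow. The first term in \eqref{key} is unchanged, and the second is divided by $\lambda$. Fix $\lambda$ so that the second term is also at most $P_0/4$. Let $\omega_*$ be the initial vorticity of this flow.

If the conclusion failed along a sequence $\ell\to0$, Theorem \ref{estimate} would give $P_0\le P_0/2$, which is absurd.
\end{proof}

\section{Consequences of the bootstrap assumptions}

By (B2), $\norm v_{L^2(\Omega)}\le Cg^{-1/2}$. By (B1) and the conservation of $\norm\omega_\infty$, we have $\norm{\bar\eta}_\infty\le C/g$.

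\subsection{The surface layer}
\begin{lemma}\label{layer}
There is $H=Cg^{-2/3}$ such that $\Sigma$, $\supp\rho$ and $\supp\rho_0$ lie in the layer $\{|y|<H\}$.
\end{lemma}

\begin{proof}
Let $z=(x,y)\in\Sigma$ with $|y|=4r$ and $r\ge\norm{\bar\eta}_\infty$. On $B(z,r)$ the function $Y$ has a fixed sign and $|Y|\ge2r$. By Lemma \ref{geom}(a), $|\rho|=1$ on a subset of this ball of area at least $r^2/C_M$. So $V\ge g^2r^3/C_M$, and (B2) gives $r\le Cg^{-2/3}$.
\end{proof}

In particular $\Sigma\subset S$ for large $g$, and the identities of Section 2 apply.

\subsection{The vorticity and the current}
\begin{lemma}\label{vort}
We have $\norm{\omega-\omega^*}_\infty\le Cg^{-1/2}$, and $\supp\omega(t)$ lies within distance $Cg^{-1/2}$ of $\supp\omega^*(t)$. In $S$, for every $j\ge0$,
\begin{equation}\label{conv}
|\nabla^j(\bar u-u^*)|+|\nabla^j(\Pi-\Pi^*)|+|\partial_t(\Pi-\Pi^*)|+|\nabla^j\beta_1|\le C_jg^{-1/2}\langle x\rangle^{-1},
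\end{equation}
and $\nabla^ju^*$, $\nabla^j\Pi^*$, $\partial_t\Pi^*$ are $O(\langle x\rangle^{-1})$.
\end{lemma}

\begin{proof}
The field $v$ is harmonic, so $|v|\le Cg^{-1/2}$ on $\mathcal K$. Hence $|u-u^*|\le Cg^{-1/2}+C\norm{\omega-\omega^*}_\infty$ on $\mathcal K$. Apply Gronwall's inequality to
\[
(\partial_t+u\cdot\nabla)(\omega-\omega^*)=-(u-u^*)\cdot\nabla\omega^* .
\]
This proves the first claim. Comparing the trajectories of $u$ and $u^*$ proves the second.

The strip $S$ is at positive distance from $\supp\omega^e$. The kernel $k(z-\zeta)=\nabla\frac1{2\pi}\log|z-\zeta|$ and its derivatives are therefore $O(\langle x\rangle^{-1})$ for $z\in S$ and $\zeta\in\supp\omega^e$. This gives all the bounds except those on time derivatives.

For the latter, \eqref{ubar} gives $\bar u_t=\nabla(\beta_0+\beta_1)$ in $S$, and
\[
\partial_t\beta_0(z)=\int\Big(k(z-\zeta)\cdot\bar u_t^\perp+(\bar u+v^e)\cdot\nabla_\zeta\big(k(z-\zeta)\cdot\bar u^\perp\big)\Big)\omega^e\,d\zeta .
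\]
By \eqref{ubar} and the $L^2$ boundedness of the Riesz transforms, $\bar u_t-u^*_t$ and $\nabla(\bar u-u^*)$ are $O(g^{-1/2})$ in $L^2(\R^2)$. This proves the remaining bounds.
\end{proof}

By \eqref{conv} and parity, in the layer $|y|\le2H$ we have
\begin{equation}\label{inlayer}
\begin{gathered}
\bar u_1=U+o(1),\qquad \partial_x\bar u_1=-\partial_y\bar u_2=U_x+o(1),\qquad |\bar u_2|+|\partial_x\bar u_2|+|\partial_y\bar u_1|\le C|y|,\\
|q|+|\nabla q|\le Cg^{-1/2},\qquad |\bar\eta|+|\bar\eta_x|+|\bar\eta_t|\le C/g .
\end{gathered}
\end{equation}

\subsection{Bounds for the potential}
Fix $b\in C_c^\infty((1,2))$ with $\int b=1$. For $R\ge1$ let $b_R=R^{-1}b(\cdot/R)$. Let $\phi_R$ be the potential normalized by
\begin{equation}\label{gauge}
\int_\Sigma\phi_R\,b_R(x)\,n_2=0 ,
\end{equation}
and let $c_R(t)$ be the corresponding constant in \eqref{bernoulli}.

\begin{lemma}\label{pot}
With $C$ independent of $R$,
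\begin{equation}\label{poincare}
\norm{\tilde\phi_R}_{L^2(Q_{2R})}\le CRg^{-1/2}.
\end{equation}
If $R$ is fixed, $\phi=\phi_R$, and $Z$ is supported in a fixed compact set in $x$, then
\begin{equation}\label{Ibound}
|I[Z]|\le C\big(g^{-1}\norm Z_\infty+g^{-5/4}\norm{\dv Z}_\infty+g^{-1/2}\norm{Z_2(\cdot,0)}_\infty\big),
\end{equation}
where the first two norms are taken over $|y|\le H$.
\end{lemma}

\begin{proof}
By the divergence theorem, \eqref{gauge} says that
\[
\int_{\{y<0\}}\phi_R\,b_R(x)\,R^{-1}\theta'(y/R)=-\int_\Omega v_2\,b_R(x)\,\theta(y/R).
\]
The right side is $O(\norm v_{L^2})$, uniformly in $R$. The weight on the left has integral one, has size $O(R^{-2})$, and is supported in $Q_{2R}$. Poincar\'e's inequality and Lemma \ref{geom}(b) give \eqref{poincare}.

It follows that $\tilde\phi_R=O(g^{-1/2})$ in $H^1$ on any fixed square. The same bound then holds in $L^4$, and for the trace on $y=0$. By \eqref{area}, the set where $\rho_0\ne0$ has area $O(g^{-1})$ in that square. Now apply the second form of \eqref{div} to $\tilde\phi_RZ$ and use H\"older's inequality.
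\end{proof}

\subsection{The mean elevation}
Some terms below are linear in $N$. They are not small at any given time, but they vanish after integration in time.

\begin{lemma}\label{weak}
For fixed $R$ we have $c_R=\int b_RN\,dx+o(1)$. If $f\in C([0,T];L^2(\R))$ and $\sup_{t\le T_g}\norm{f_g-f}_{L^2}\to0$, then
\[
\int_0^t\int_\R Nf_g\,dx\,ds=o(1).
\]
\end{lemma}

\begin{proof}
Let $a\in C_c^\infty(\R)$, and take $W=a(x)e_2$ and $\phi=\phi_R$ in \eqref{identity}. By \eqref{Ibound}, $I[W]$ and $I[\mathcal LW]$ are $O(g^{-1/2})$. By \eqref{stress}, \eqref{div} and \eqref{inlayer},
\[
\frac d{dt}I[ae_2]=c_R\int a-\int aN+O(g^{-1/2}).
\]
For $a=b_R$ the left side vanishes by \eqref{gauge}, which proves the first claim.

If $\int a=0$, we get $\int_0^t\int aN=O(g^{-1/2})$. Such functions $a$ are dense in $L^2(\R)$. Hence step functions of time with such values are dense in $L^2([0,T]\times\R)$. Since $N$ is bounded in $L^2(\R)$ by \eqref{area}, the second claim follows.
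\end{proof}

\section{Energy estimates}

Let $\theta_R(x,y)=\theta(x/R)\theta(y/R)$. We denote by $K_i^R$, $K^R$ and $V^R$ the energies \eqref{energies} with the weight $\theta_R$ inserted in the integrals.

\subsection{The work done by the current}
\begin{lemma}\label{work}
For fixed $R\ge1$, with $C$ independent of $R$,
\[
E(t)\le E(0)+\int_0^t\Gamma\,(E+K^R)\,ds+\frac CR+o(1).
\]
\end{lemma}

\begin{proof}
Normalize $\phi$ so that $c=0$. We have
\[
\frac1g\frac{dK}{dt}=\int_\Sigma\Big(\phi_t\,v+\frac12|v|^2u\Big)\cdot n,\qquad
\frac1{g^2}\frac{dV}{dt}=\int\rho\,Y_t+\int_\Sigma Yu\cdot n .
\]
There is no flux at infinity. Indeed, by Definition \ref{regular}, $p+gy$ has gradient in $L^2(\Omega)$ and trace in $L^2(\Sigma)$. Hence $\norm{\phi_t}_{L^2(\Omega\cap Q_{2r})}=O(r)$ for each fixed solution, and $\int_\Omega\phi_t\,v\cdot\nabla\theta_r\to0$ as $r\to\infty$.

Insert \eqref{bernoulli} and apply \eqref{div} to $Y\bar u$. This gives
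\begin{equation}\label{dE}
\frac{dE}{dt}=-g\int_\Sigma\T\bar u\cdot n-g\int_\Sigma q\,v\cdot n+g^2\int\rho\,(Y_t+\bar u\cdot\nabla Y).
\end{equation}

\emph{First term.} Let $\sigma(y)=\max(-H,\min(y,H))$. The field $W=\bar u(x,\sigma(y))$ equals $\bar u$ on $\Sigma$. By \eqref{inlayer},
\[
\T:\nabla W=(1+\sigma')U_x\T_{11}+o(1)|v|^2 .
\]
We have $|\T_{11}|\le\frac12|v|^2$ and $\sigma'|U_x|\le\Gamma\theta_R+C/R$. By \eqref{stress}, the first term is at most $\Gamma(K+K^R)+C/R+o(1)$.

\emph{Second term.} Since $\Pi$ is even in $y$, the function $(\Pi-\Pi_0)\theta(y/H)$ has gradient $O(H\langle x\rangle^{-1})$, supported in $|y|\le2H$. Hence
\[
g\int_\Sigma(\Pi-\Pi_0)v\cdot n=O(gH^{3/2}g^{-1/2})=o(1).
\]
Next, the field $\mathbf b=\nabla\beta_1-\omega^e(v^e)^\perp$ belongs to $L^2$, is divergence free, and is tangent to $y=0$. So $\int_{\{y<0\}}\mathbf b\cdot\nabla\tilde\phi=0$. Since $v^\perp\cdot v=0$, we get
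\[
\int_\Sigma\beta_1v\cdot n=\int_\Omega\mathbf b\cdot v=\int\rho_0\nabla\beta_1\cdot\nabla\tilde\phi=O(g^{-1/2}H^{1/2}g^{-1/2})
\]
by \eqref{conv}. Thus the second term in \eqref{dE} is $o(1)$.

\emph{Third term.} We have $Y_t+\bar u\cdot\nabla Y=\bar u_2-\bar u_1\bar\eta_x-\bar\eta_t$. In the layer, its $y$-derivative is $-U_x+o(1)$. Its value at $y=\bar\eta$ is $f_g/g$, where by \eqref{conv}
\[
f_g\longrightarrow-\partial_t\Pi^*(\cdot,0)-\partial_x\big(U\Pi^*(\cdot,0)\big)\qquad\text{in }L^2(\R),
\]
uniformly in time. Since $\rho Y\ge0$, the third term is at most $\Gamma V+o(1)+\int Nf_g\,dx$.

Integrate \eqref{dE} in time and use Lemma \ref{weak}.
\end{proof}

\subsection{The virial identity}
The next lemma is a localized form of the identity of \cite{BO,AZ}, in the presence of a current and for surfaces that need not be graphs. Let
\[
a_R(t)^2=g\norm v^2_{L^2(\Omega\cap(Q_{2R}\setminus Q_R))}+\norm N^2_{L^2(R,2R)} .
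\]

\begin{lemma}\label{virial}
For fixed $R\ge1$, with $C$ independent of $R$,
\[
\Big|\int_0^t\Gamma\,(K_1^R+3K_2^R-2V^R)\,ds\Big|\le C\int_0^ta_R\,ds+o(1).
\]
\end{lemma}

\begin{proof}
Take $W=\theta_RYe_2$ and $\phi=\phi_R$ in \eqref{identity}. By \eqref{inlayer}, both $W$ and $\mathcal LW$ are $O(H)$ in the layer, have bounded divergence there, and are $O(1/g)$ on $y=0$. So \eqref{Ibound} gives $gI[W]=o(1)$ and $gI[\mathcal LW]=o(1)$.

On $\Sigma$ we have $\dv W=\theta_R$. By \eqref{stress} and the divergence theorem,
\begin{align*}
g\int_\Sigma(\T W+\phi_Rv\dv W)\cdot n
={}&g\int_\Omega\theta_R\big(\T_{22}+|v|^2-\bar\eta_x\T_{12}\big)\\
&+g\int_\Omega\big(Y\,\T e_2+\phi_Rv\big)\cdot\nabla\theta_R .
\end{align*}
The first integral is $K_1^R+3K_2^R+o(1)$. The gradient of $\theta_R$ is $O(1/R)$ and is supported in $Q_{2R}\setminus Q_R$. So by \eqref{poincare} the second integral is at most $Ca_R$ in absolute value.

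By \eqref{div} and \eqref{inlayer},
\[
g\int_\Sigma(c_R-gY-q)W\cdot n=c_R\int\theta(x/R)N\,dx-2V^R+o(1).
\]
Lemma \ref{weak} gives $|c_R|\le CR^{-1/2}a_R+o(1)$, and \eqref{area} gives $|\int\theta(x/R)N\,dx|\le CR^{1/2}$. Altogether,
\[
\Big|\frac d{dt}\big(gI[W]\big)-(K_1^R+3K_2^R-2V^R)\Big|\le Ca_R+o(1).
\]
Multiply by the Lipschitz function $\Gamma$ and integrate by parts in time.
\end{proof}

\subsection{Proof of \eqref{E}}
Let $\mu=1/(3+2\nu)<1/3$. Subtract $\mu$ times the integral in Lemma \ref{virial} from the estimate of Lemma \ref{work}. Since $0\le\theta_R\le1$, and since $K_2\ge\nu K$ by Lemma \ref{geom}(c),
\begin{align*}
K^R-\mu(K_1^R+3K_2^R-2V^R)&\le(1-\mu)K_1+(1-3\mu)K_2+2\mu V\\
&\le(1-\mu-2\mu\nu)K+2\mu V=2\mu E .
\end{align*}
As $\kappa=1+2\mu$, we obtain
\[
E(t)\le E(0)+\kappa\int_0^t\Gamma E\,ds+C\int_0^ta_R\,ds+\frac CR+o(1).
\]
Average this over $R=2^j$, $k<j\le2k$. The sets in the definition of $a_R$ are disjoint for these radii, so $\sum_ja_{2^j}^2\le C$. The average of the $a_{2^j}$ is therefore at most $Ck^{-1/2}$, and
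\[
E(t)\le E(0)+\kappa\int_0^t\Gamma E\,ds+Ck^{-1/2}+o(1),
\]
with $C$ independent of $k$. Since $k$ is arbitrary, Gronwall's inequality gives \eqref{E}.\qed

\section{Momentum estimates}

In this section $W=W_\chi=(\chi,-y\chi_x)$ and $\phi=\phi_1$. Both $W$ and $\mathcal LW$ are divergence free and tangent to $y=0$.

\subsection{Proof of \eqref{P1}}
We estimate the terms of \eqref{identity}, multiplied by $g$. By \eqref{inlayer} and \eqref{chi}, in the layer
\[
\mathcal LW=(\chi_t+U\chi_x-U_x\chi)e_1+o(1)=o(1).
\]
So $gI[\mathcal LW]=o(1)$ by \eqref{Ibound}.

Applying \eqref{stress} to the field $(\chi,-\sigma(y)\chi_x)$ gives
\[
g\Big|\int_\Sigma\T W\cdot n\Big|=g\Big|\int_\Omega(1+\sigma')\chi_x\T_{11}-\sigma\chi_{xx}\T_{12}\Big|\le2\norm{\chi_x}_\infty K+o(1).
\]
By \eqref{div}, \eqref{area} and \eqref{inlayer},
\[
g\int_\Sigma(c-q)W\cdot n=-g\int\rho_0W\cdot\nabla q=O(g^{-1/2}).
\]
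Finally $W\cdot\nabla Y=-Y\chi_x-\partial_x(\chi\bar\eta)$, so
\[
-g^2\int_\Sigma YW\cdot n=g^2\int\rho Y\chi_x+\int N\,\partial_x(\chi\Pi_0)\,dx .
\]
The first term on the right is at most $\norm{\chi_x}_\infty V$ in absolute value. The time integral of the second is $o(1)$ by Lemma \ref{weak}. Adding these estimates proves \eqref{P1}.\qed

\subsection{Proof of \eqref{P2}}
The first form of \eqref{div} gives
\[
P=g\int\rho\,W\cdot\nabla\tilde\phi-g\int_\R\tilde\phi(x,\bar\eta)\,\partial_x(\chi\bar\eta)\,dx .
\]
The last term is $O(g^{-1/2})$, by the trace inequality and Lemma \ref{pot}. The component $W_2=O(H)$ contributes $O(H)$ to the first term. By Lemma \ref{geom}(b) and \eqref{area},
\[
g\int|\rho||\chi||\nabla\tilde\phi|\le\sqrt g\,\norm{\nabla\tilde\phi}_{L^2}\Big(\int_\R\chi^2A\,dx\Big)^{1/2}\le C_M\norm\chi_{L^4}K^{1/2}V^{1/4}.
\]
This proves \eqref{P2}, with a constant that depends only on $M$.\qed

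\appendix
\section{Construction of the vortex}

The expansion \eqref{KS} below is a simple case of the key lemma of \cite{KS}. Stacking scales to obtain a large deformation follows \cite{EJ}.

\begin{proposition}\label{vortex}
For every $\tau>0$ there is a reference flow satisfying \eqref{good}.
\end{proposition}

\begin{proof}
Put $T_*=\tau e^{6(\tau+1)}$ and $D=3e^{2(\tau+1)}$, and let $\delta>0$ be small. We solve the Euler equations in $\R^2$ with smooth initial vorticity that is odd in both variables, has the sign of $-\zeta_1\zeta_2$, is bounded by $\delta$, and is supported in
\[
\{1\le|\zeta|\le R_\delta,\quad \tfrac12\le|\zeta_2|/|\zeta_1|\le2\}.
\]
The solution $\omega^*$ is global and smooth. It keeps the symmetries, the sign and the bound $\delta$. Define
\[
\gamma_r(t)=\frac1{2\pi i}\int_{|\zeta|>r}\frac{\omega^*}{\zeta^2}\,d\zeta=\frac1\pi\int_{|\zeta|>r}|\omega^*|\frac{|\zeta_1\zeta_2|}{|\zeta|^4}\,d\zeta ,
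\]
where $d\zeta$ is area measure. Then $0\le\gamma_r\le\gamma_0$. The integral of $|\zeta|^{-2}$ over a sector diverges. So for any $\delta$ we can choose $R_\delta$ and the initial vorticity so that $\gamma_0(0)\ge1$.

By symmetry,
\[
u_1^*-iu_2^*=\frac1{2\pi i}\int\frac{\omega^*}{z-\zeta}\,d\zeta=\frac z{2\pi i}\int\frac{\omega^*}{z^2-\zeta^2}\,d\zeta .
\]
For $|\zeta|>2|z|$ we have $|(z^2-\zeta^2)^{-1}+\zeta^{-2}|\le C|z|^2|\zeta|^{-4}$. The integral of $|z^2-\zeta^2|^{-1}$ over $|\zeta|\le2|z|$ is an absolute constant. Hence
\begin{equation}\label{KS}
u^*(z)=\gamma_{2|z|}\,(-x,y)+O(\delta|z|).
\end{equation}

Let $T$ be the first time at which $\int_0^T\gamma_0=\tau$, or $T=T_*$ if there is no such time before $T_*$. Let $\Phi(t)$ be the trajectory starting at $\zeta\in\supp\omega^*(0)$. We claim that on $[0,T]$
\begin{equation}\label{traj}
|\log(\Phi_j/\zeta_j)|\le\tau+1,\qquad j=1,2 .
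\end{equation}
As long as \eqref{traj} holds, we have $|\Phi|\le D|\Phi_j|$. Then \eqref{KS} gives $|\log(\Phi_j/\zeta_j)|\le\tau+C\delta DT_*$. For small $\delta$ this proves the claim by continuity. In particular the vorticity stays away from $y=0$, so its restriction to $y<0$ is a reference flow.

The flow preserves area. So \eqref{traj} gives
\[
\gamma_0(t)=\frac1\pi\int|\omega^*(0,\zeta)|\frac{|\Phi_1\Phi_2|}{|\Phi|^4}\,d\zeta\ge e^{-6(\tau+1)} .
\]
By the choice of $T_*$, it follows that $\int_0^T\gamma_0=\tau$. Since $U(0,t)=0$ and $U_x(0,t)=-\gamma_0(t)$, we get $X_\alpha(0,T)=e^{-\tau}$.

It remains to bound the strain
\[
U_x(x)=-\frac1{2\pi i}\int\frac{\omega^*}{(x-\zeta)^2}\,d\zeta .
\]
The region $|\zeta|>2|x|$ contributes $-\gamma_{2|x|}+O(\delta)$. On $\supp\omega^*$ we have $|\zeta_2|\ge|\zeta|/D$, and therefore $|x-\zeta|\ge|x|/(2D)$. So the region $|\zeta|\le2|x|$ contributes $O(\delta D^2)$. Thus $\Gamma\le\gamma_0+C\delta D^2$. If $C\delta D^2T_*\le1$, this gives $\int_0^T\Gamma\le\tau+1$.
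\end{proof}

\end{document}
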